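\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fo}{\mathfrak o}
\newcommand{\ap}{\overline{\mathfrak a^+}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cone}{cone}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\title{The Truncated Poisson Summation Formula on the Whole Weyl Chamber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a connected reductive group over $\Q$ act linearly on a vector space. Levy showed that the truncated integral of a theta series is asymptotic to an exponential polynomial inside each of finitely many cones, away from their walls. We give an exact formula, valid for all sufficiently regular truncation parameters. It yields asymptotics in every direction of the closed Weyl chamber and an expression for the exponential polynomials. We show that their constant terms can depend on the cone, which answers a question of Levy, and that in the absence of critical rays they are invariant and independent of the cone. The asymptotic statement fails for single orbits.
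\end{abstract}
\maketitle

\section{Introduction}

This paper strengthens the main theorem of Levy's paper [11] and answers the question raised in its introduction.

Let $G$ be a connected reductive group over $\Q$, acting linearly on a finite-dimensional vector space $V$, and let $f$ be a Schwartz--Bruhat function on $V(\A)$. By Poisson summation, the theta series
$$\theta(g,f)=\sum_{\gamma\in V(\Q)}f(g^{-1}\gamma),\qquad g\in G(\A)^1,$$
does not change when $V$ is replaced by its dual and $f$ by its Fourier transform. Weil [16] integrated this identity in cases where $\theta$ is integrable. In general one inserts Arthur's cut-off function $F^G(g,T)$, divides $V(\Q)$ into classes $\fo$, and studies
$$J^T_\fo(f)=\int_{G(\Q)\backslash G(\A)^1}F^G(g,T)\sum_{\gamma\in\fo}f(g^{-1}\gamma)\,dg .$$

Levy treated groups of rank at most two in [10], and all groups with anisotropic centre in [11, Theorem 4.1]. He found finitely many open cones $C$ in the Weyl chamber, and an exponential polynomial $P_{\fo,C}$ for each. The difference $J_\fo^T-P_{\fo,C}(T)$ decays faster than any exponential, provided that $T\in C$ stays at distance at least $\varepsilon\|T\|$ from the walls. The constant terms give one Poisson formula for each cone. This theorem gives no information near a wall, and its proof does not produce the constant terms. Levy left open whether they differ from cone to cone.

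Later work has taken other routes. For the adjoint representation, where there is one cone, Chaudouard [7] developed the trace formula for Lie algebras. For general $V$, Sakellaridis [14, \S5] described the asymptotics of $\theta$ by means of a fan and, when no exponent is critical, defined an invariant regularized integral without truncation. Zydor [17] regularized periods using a truncation adapted to a similar fan, and pointed out that Levy's results do not supply invariant distributions.

We prove that, for all sufficiently regular $T$,
\begin{equation}
J_\fo^T(f)=\sum_\sigma\int S_\sigma(T-T_2-X)\,d\nu_{\sigma,\fo}(X).\tag{0.1}
\end{equation}
Here $T_2$ is a fixed point and $\sigma$ runs over the cones of a fan. The function $S_\sigma$ is the integral of an exponential over a polytope, and is independent of $f$ and $\fo$. The measures $\nu_{\sigma,\fo}$ are independent of $T$ and decay faster than any exponential. From (0.1) we obtain an error bound on the whole of each cone, uniform asymptotics along every wall, and a formula for $P_{\fo,C}$ (Theorem 4.1).

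The constant terms are governed by the \emph{critical} rays of the fan, those on which the growth of $\theta$ exactly balances the decay of the Haar measure. If there are none, the constant term is invariant and independent of $C$. If they all are edges of the Weyl chamber, it is still independent of $C$ (Theorem 5.1). In general it is not. For an eight-dimensional representation of $\mathrm{SL}_2\times\mathrm{SL}_2$, two constant terms differ by $-\zeta_{\Q(i)}(1/2)/4\pi^2$ (Theorem 6.1). We do not classify all representations for which such a jump occurs; by Section 5 this is a non-vanishing problem for certain zeta integrals.

One might also hope to replace the classes $\fo$ by single orbits, as Arthur [3] did for unipotent conjugacy classes. This is impossible already for binary quintic forms, where the zeros of the Riemann zeta function contribute growing terms (Theorem 6.2).

The proof starts by writing $J_\fo^T$ as the distribution function of a measure on the Weyl chamber. We then decompose that measure, once and for all, before $T$ is chosen. The fan, the functions $\theta_\sigma$ of Section 1 and the notion of criticality are those of [14], and the Poisson argument of Lemma 1.2 is already in [11]. The use of Brion's formula follows [11], and the shape of our formula for $P_{\fo,C}$ resembles that for truncated periods in [9].

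\section{Preliminaries}

Let $G$ be a connected reductive group over $\Q$ whose derived group has rational rank $r\ge1$. We put no condition on the centre. Fix a minimal parabolic subgroup $P_0=M_0N_0$ and an admissible maximal compact subgroup $K$. Parabolic subgroups $P=M_PN_P$ are standard.

Let $A\subset M_0$ be the maximal split torus of the derived group and $\fa=X_*(A)\otimes\R$. We write $e^X\in A(\R)^0$ for the element corresponding to $X\in\fa$, and $H:G(\A)^1\to\fa$ for the usual map. The symbols $\Delta$, $\Delta^P$, $\alpha^\vee$, $\varpi_\alpha$, $\rho$, $\fa_P$, $X_P$, $\fa^+$ and $F^P(g,T)$ have their usual meanings [1], [11]. Write $X\le Y$ if $\varpi_\alpha(X)\le\varpi_\alpha(Y)$ for all $\alpha\in\Delta$. Every $X\in\ap$ satisfies $X\ge0$. Subspaces of $\fa$ carry the Lebesgue measures given by a Weyl-invariant inner product.

As in [11], a function is \emph{t-finite} if it is a finite sum of polynomials times exponentials of linear forms. The letter $b$ denotes a constant, independent of $f$, $\fo$ and $T$, that may change from line to line.

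Fix a sufficiently regular $T_2\in\fa^+$. For $P\subset Q$ put
$$\fa_P(Q)=\{X\in\fa_P:\ \alpha(X)>0\text{ for all }\alpha\in\Delta^Q\setminus\Delta^P\}.$$
By [1, Lemma 6.4], for each $Q$ and $g$ there is exactly one pair $P\subset Q$, $\delta\in P(\Q)\backslash Q(\Q)$ such that $F^P(\delta g,T_2)=1$ and $(H(\delta g)-T_2)_P\in\fa_P(Q)$. Define
$$h^Q(g)=(H(\delta g)-T_2)_P,\qquad h=h^G.$$
This is a version of the Harder--Narasimhan polygon. The function $h^Q$ is left invariant under $N_Q(\A)M_Q(\Q)$, and $h^Q(e^Yg)=h^Q(g)+Y$ for $Y\in\fa_Q$.

Let $\Theta$ be a function on $Q(\Q)\backslash G(\A)^1$. The image of $\Theta(g)\,dg$ under $h^Q$ is the sum over $P\subset Q$ of the measures on $\fa_P(Q)$ with density
\begin{equation}
e^{-2\rho(X')}\int_K\int_{M_P(\Q)\backslash M_P(\A)^1}\int_{N_P(\Q)\backslash N_P(\A)}F^P(x,T_2)\,\Theta(ne^{X'}xk)\,dn\,dx\,dk,\tag{1.1}
\end{equation}
where $X'=X+(T_2)_P$. The variable $x$ is confined to a compact set. Conjugation by $e^{-X}$ keeps bounded subsets of $(N_P\cap M_Q)(\A)$ bounded. Hence there is a compact set $\Omega_0$ such that the points $ne^{X'}xk$ in (1.1) can be taken in $N_Q(\A)e^X\Omega_0$. In particular,
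\begin{equation}
g\in N_Q(\A)M_Q(\Q)\,e^{h^Q(g)}\Omega_0\qquad\text{for all }g.\tag{1.2}
\end{equation}

\begin{lemma}
{\rm(a)} For $T\in T_2+\fa^+$, the function $F^G(\cdot,T)$ is the characteristic function of $\{g:h(g)\le T-T_2\}$.

{\rm(b)} Let $\Omega$ be compact. Then $h^Q(e^X\omega)-X$ is bounded for $\omega\in\Omega$ and $X$ with $\alpha(X)\ge0$ for all $\alpha\in\Delta^Q$.

{\rm(c)} If $\alpha(h^Q(g))>0$ for all $\alpha\in\Delta\setminus\Delta^Q$, then $h(g)=h^Q(g)$.
\end{lemma}

\begin{proof}
(a) Put $Y=T-T_2$. We use the identity
$$F^G(g,T)=\sum_P\sum_{\delta\in P(\Q)\backslash G(\Q)}F^P(\delta g,T_2)\,\Gamma_P\big((H(\delta g)-T_2)_P,Y\big),$$
in which $\Gamma_P(\cdot,Y)$ is the characteristic function of the $X\in\fa_P(G)$ with $\varpi_\alpha(X)\le\varpi_\alpha(Y)$ for all $\alpha\notin\Delta^P$. It results from inserting the defining relation of $\Gamma_P$ [2, \S2] into the expression of $F^G$ as the truncation of $1$ [3, Lemma 2.1]; see also [10, \S3]. For such $X$ we also have $\alpha(Y-X)\ge0$ for $\alpha\in\Delta^P$. Each fundamental weight is a non-negative combination of the $\alpha\in\Delta^P$ and the $\varpi_\alpha$, $\alpha\notin\Delta^P$. So the inequalities defining $\Gamma_P$ are equivalent to $X\le Y$.

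(b) The point $g=e^X\omega$ has two $Q(\Q)$-translates in a fixed Siegel set for $Q$, on which $H$ takes the values $X+O(1)$ and $h^Q(g)+O(1)$ respectively. On equivalent points of a Siegel set the values of $H$ differ by a bounded amount; see [13, I.2].

(c) The pair $(P,\delta)$ that defines $h^Q(g)$ also satisfies the conditions that define $h(g)$.
\end{proof}

Now let $V$ be a rational representation of $G$. A \emph{class} $\fo$ is an equivalence class for the relation on $V(\Q)$ generated by $\gamma\sim g\gamma$, for $g\in G(\Q)$, and $\gamma\sim\lim_{t\to0}x(t)\gamma$, for rational cocharacters $x$ such that the limit exists. These classes are described in [12] and [5]. Levy's geometric classes are unions of them. Our estimates concern sums of absolute values over all classes, so they hold for his classes too.

Let $\Psi$ consist of $\Delta$ and the non-zero weights of $A$ on $V$. Let $\Sigma$ be the set of closed faces of the arrangement of hyperplanes $\ker\lambda$, $\lambda\in\Psi$, and let $\Sigma^+$ be the set of those contained in $\ap$. For $\sigma\in\Sigma$, let $L_\sigma$ be its span, and let $\varepsilon_\sigma(\lambda)\in\{0,\pm1\}$ be the sign of $\lambda$ on its relative interior. Put
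$$d_\sigma(X)=\min_{\lambda\in\Psi,\ \varepsilon_\sigma(\lambda)\ne0}\varepsilon_\sigma(\lambda)\lambda(X),\qquad \St(\sigma)=\{X:d_\sigma(X)>0\},$$
with $\St(\{0\})=\fa$. The function
$$\mu(X)=\sum_\lambda\dim V^\lambda\cdot\max(\lambda(X),0)-2\rho(X),\qquad X\in\ap,$$
where $V^\lambda$ is the weight space, is linear on each $\sigma\in\Sigma^+$. Let $\mu_\sigma$ be its linear extension to $L_\sigma$.

Let $\sigma\in\Sigma^+$. Define $P_\sigma=M_\sigma N_\sigma$ by $\Delta^{P_\sigma}=\{\alpha\in\Delta:\varepsilon_\sigma(\alpha)=0\}$, and write $V=V_\sigma^-\oplus V_\sigma^0\oplus V_\sigma^+$ according to the signs of the weights on $\sigma$. A cocharacter in the relative interior of $\sigma$ has centralizer $M_\sigma$ and contracts $N_\sigma$ and $V_\sigma^+$. Hence $M_\sigma$ preserves the three summands, $N_\sigma$ preserves $V^+_\sigma$ and acts trivially on $(V^0_\sigma\oplus V^+_\sigma)/V^+_\sigma$, and
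\begin{equation}
\gamma^0+\gamma^+\sim\gamma^0\qquad(\gamma^0\in V^0_\sigma(\Q),\ \gamma^+\in V^+_\sigma(\Q)).\tag{1.3}
\end{equation}
Using Tamagawa measures on vector spaces, put
$$\theta_{\sigma,\fo}(g)=\sum_{\gamma\in\fo\cap V^0_\sigma(\Q)}\int_{V^+_\sigma(\A)}f(g^{-1}(\gamma+v))\,dv .$$
For $\sigma=\{0\}$ this is the integrand $\theta_\fo(g)=\sum_{\gamma\in\fo}f(g^{-1}\gamma)$ of the introduction. The function $\theta_{\sigma,\fo}$ is left invariant under $N_\sigma(\A)M_\sigma(\Q)$, and
\begin{equation}
\theta_{\sigma,\fo}(e^Yg)=e^{(\mu_\sigma+2\rho)(Y)}\theta_{\sigma,\fo}(g),\qquad Y\in L_\sigma.\tag{1.4}
\end{equation}

\begin{lemma}
There is a constant $b$ with the following property. For every compact $\Omega\subset G(\A)^1$ and $N\ge0$ there is a continuous seminorm $\|\cdot\|$ such that, for $\omega\in\Omega$, $X\in\fa$ and $\sigma\in\Sigma^+$,
$$\sum_\fo|\theta_{\sigma,\fo}(e^X\omega)|\le\|f\|e^{b\|X\|},$$
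and, if $\sigma\neq\{0\}$ and $d_\sigma(X)\ge0$,
$$\sum_\fo|\theta_\fo(e^X\omega)-\theta_{\sigma,\fo}(e^X\omega)|\le\|f\|e^{b\|X\|-Nd_\sigma(X)}.$$
\end{lemma}

\begin{proof}
The functions $f(\omega^{-1}\cdot)$ form a bounded family with fixed level and fixed support at the finite places. So we may take $\omega=1$. Let $\tilde f(v^0,\xi)$ be the Fourier transform of $f(v^0+v^+)$ in $v^+$, and let $j(X)$ be the determinant of $e^X$ on $V^+_\sigma$. By (1.3) and Poisson summation in $\gamma^+$,
$$\theta_\fo(e^X)=\sum_{\gamma\in\fo,\ \gamma^-\ne0}f(e^{-X}\gamma)+j(X)\sum_{\gamma^0\in\fo\cap V^0_\sigma(\Q)}\ \sum_{\xi\in(V^+_\sigma)^*(\Q)}\tilde f(e^{-X}\gamma^0,e^{-X}\xi).$$
The terms with $\xi=0$ make up $\theta_{\sigma,\fo}(e^X)$. In each of the other terms, some non-zero coordinate has been multiplied by at least $e^{d_\sigma(X)}$.

Take absolute values and sum over $\fo$. Only points of a fixed lattice contribute. Both $f$ and $\tilde f$ are $O((1+|v|)^{-N-\dim V-1})$, and the sum of $(1+|e^{-X}v|)^{-\dim V-1}$ over a lattice is $O(e^{b\|X\|})$. This gives both estimates. The best constant in them is a seminorm that is continuous on each Fr\'echet space in the inductive limit, and hence continuous.
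\end{proof}

\section{A result of Brion}

Let $\mathfrak c$ be a pointed polyhedral cone, with Lebesgue measure on its span. The integral $\int_{\mathfrak c}e^{\ell}$, where it converges, is a rational function $\cI(\mathfrak c,\ell)$ of the linear form $\ell$. Triangulating $\mathfrak c$ shows that it is a linear combination of products of $\dim\mathfrak c$ factors $\ell(w)^{-1}$, with each $w$ on an edge of $\mathfrak c$.

\begin{theorem}[{Brion [6]; see [4, Chapter 8]}]
Let $\Pi$ be a convex polytope with non-empty interior, and let $\mathfrak c_v$ be the cone generated by $\Pi-v$. For generic $\ell$,
$$\int_\Pi e^\ell=\sum_{v\text{ a vertex of }\Pi}e^{\ell(v)}\,\cI(\mathfrak c_v,\ell).$$
\end{theorem}

For $\sigma\in\Sigma^+$ and $Y\in\fa$ put
$$\Pi_\sigma(Y)=\{X\in\sigma:X\le Y\},\qquad S_\sigma(Y)=\int_{\Pi_\sigma(Y)}e^{\mu(X)}dX,$$
the measure being that of $L_\sigma$.

For $I\subset\Delta$ let $I^\vee$ be the corresponding set of coroots and $\fa^I$ its span. Let $\cW$ be the union of the cones $\tau+\cone(I^\vee)$ with $\tau\in\Sigma^+$ and $L_\tau+\fa^I\ne\fa$. A \emph{chamber} is a connected component of $\fa\setminus\cW$. The boundary of $\fa^+$ lies in $\cW$.

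Call $(\tau,I)$ a \emph{vertex type} if $\tau\in\Sigma^+$ and $\fa=L_\tau\oplus\fa^I$. The boundary of $\tau+\cone(I^\vee)$ then lies in $\cW$, so this cone contains every chamber that it meets. Let $\cV(C)$ be the set of vertex types whose cone contains the chamber $C$.

For a vertex type, let $v=v_{\tau,I}$ be the projection onto $L_\tau$ along $\fa^I$. For $\eta\in\fa^*_{\mathbb C}$ put
\begin{equation}
\lambda=\lambda_{\tau,I}(\eta)=(\mu_\tau+\eta)\circ v,\qquad c_{\tau,I}(\eta)=\frac{\operatorname{vol}\{\sum_{\alpha\notin I}s_\alpha v(\alpha^\vee):0\le s_\alpha\le1\}}{\prod_{\alpha\notin I}\lambda(\alpha^\vee)}.\tag{2.1}
\end{equation}
When $\tau\subset\sigma$, let $\sigma/\tau$ be the orthogonal projection of $\sigma$ to $L_\tau^\perp$.

\begin{lemma}
For $Y$ in a chamber $C$ and generic $\eta$,
\begin{equation}
\int_{\Pi_\sigma(Y)}e^{\mu+\eta}=\sum_{(\tau,I)\in\cV(C),\ \tau\subset\sigma}c_{\tau,I}(\eta)\,e^{\lambda(Y)}\,\cI(\sigma/\tau,\mu_\sigma+\eta-\lambda).\tag{2.2}
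\end{equation}
\end{lemma}

\begin{proof}
Let $X\in\Pi_\sigma(Y)$. Let $\tau$ be the face of $\sigma$ that has $X$ in its relative interior, and let $I=\{\alpha:\varpi_\alpha(Y-X)>0\}$. Then $Y\in\tau+\cone(I^\vee)$, so $L_\tau+\fa^I=\fa$. The smallest face of $\Pi_\sigma(Y)$ containing $X$ has direction $L_\tau\cap\fa^I$. Thus $X$ is a vertex exactly when $(\tau,I)$ is a vertex type, and then $X=v(Y)$.

Conversely, let $(\tau,I)\in\cV(C)$ with $\tau\subset\sigma$. Then $Y$ is interior to $\tau+\cone(I^\vee)$, so $v(Y)$ is a vertex and gives back $(\tau,I)$.

The cone at this vertex is $\{X\in\sigma+L_\tau:\varpi_\alpha(X)\le0\text{ for }\alpha\notin I\}$. Under $L_\sigma=L_\tau\oplus(L_\sigma\cap\fa^I)$ it is the product of the cone generated by the $-v(\alpha^\vee)$, $\alpha\notin I$, and the cone $(\sigma+L_\tau)\cap\fa^I$. In particular it spans $L_\sigma$. The first factor contributes $c_{\tau,I}(\eta)$. The second projects isomorphically onto $\sigma/\tau$. On it $\mu_\sigma+\eta$ equals $\mu_\sigma+\eta-\lambda$, a form that vanishes on $L_\tau$. Now apply Theorem 2.1.
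\end{proof}

From now on $\eta=t\eta_0$, where $\eta_0$ is fixed and generic and $t\in\mathbb C$. The right side of (2.2) makes sense for all $Y\in\fa$, and its terms have poles of order at most $r$ at $t=0$. Its Laurent coefficients are t-finite in $Y$. Those of negative degree vanish on $C$, hence everywhere. Its value at $t=0$ is therefore a t-finite function $S_{\sigma,C}$ that equals $S_\sigma$ on $C$. The exponents of $S_{\sigma,C}$ are among the $\lambda_{\tau,I}(0)$, $(\tau,I)\in\cV(C)$, and its polynomials have degree at most $r$.

We need similar functions along the walls. Consider all hyperplanes spanned by simple coroots and edges of cones in $\Sigma^+$. Their union contains $\cW$. Call the relatively open faces of this arrangement \emph{cells}. For a cell $D\ne\{0\}$ define $L_D$ and $\St(D)$ as for $\Sigma$.

Fix $u\in D$, and fix $u_1\in\fa^+$ lying on none of the hyperplanes. Given $Y$, the point $Y+\varepsilon u_1+su$ lies in one and the same open cell $D'(Y)$ for all small $\varepsilon>0$ and large $s$. This cell depends only on $Y+L_D$. Put
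$$S_{\sigma,D}(Y)=S_{\sigma,C'}(Y),\qquad\text{where }C'\text{ is the chamber containing }D'(Y).$$
Finally, for $Y\ge0$ put
$$\kappa(Y)=\max\{\mu(X):X\in\ap,\ X\le Y\}.$$
This is the maximum of finitely many value functions of linear programs. So it is continuous and piecewise linear, and hence Lipschitz.

\begin{lemma}
Let $(U,S'_\sigma)$ be either $(C,S_{\sigma,C})$ or $(\St(D),S_{\sigma,D})$. Then $S'_\sigma=S_\sigma$ on $U$. For $T\in U\cap\fa^+$ and $X\in\fa$,
$$|S_\sigma(T-X)|+|S'_\sigma(T-X)|\le b(1+\|T\|)^re^{\kappa(T)+b\|X\|}.$$
\end{lemma}

\begin{proof}
The polytopes $\Pi_\sigma(Y+\varepsilon u_1)$ decrease to $\Pi_\sigma(Y)$ as $\varepsilon\downarrow0$. If $Y\in\St(D)$, then $Y+\varepsilon u_1\in D'(Y)$ for small $\varepsilon$. So $S_\sigma(Y)=S_{\sigma,D}(Y)$.

The bound for $S_\sigma$ follows from its definition and the Lipschitz property of $\kappa$. Next, $S'_\sigma(T-X)=S_{\sigma,C'}(T-X)$ for a chamber $C'$ whose closure contains a point $T'$ with $\|T-T'\|\le b\|X\|$. For $U=C$ take $T'=T$. For $U=\St(D)$, the point $T$ violates the linear inequalities defining $\overline{D'(T-X)}$ by $O(\|X\|)$. The distance to a fixed polyhedral cone is bounded by a multiple of the violation [8], which provides $T'$.

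If $(\tau,I)\in\cV(C')$, then $v(T')\in\tau$ and $v(T')\le T'$. Hence
$$\lambda_{\tau,I}(0)(T')=\mu(v(T'))\le\kappa(T'),$$
and the bound follows.
\end{proof}

\section{Measures on $\fa$}

In this section a measure $m$ is a family $(m_\fo)$ of complex Radon measures on $\fa$, depending linearly on a vector $f$ in a locally convex space. Put $|m|=\sum_\fo|m_\fo|$. We use three terms.
\begin{itemize}
\item $m$ is \emph{tempered} if, for some $b$, the integral $\int e^{-b\|X\|}d|m|$ is bounded by a continuous seminorm of $f$.
\item $m$ is \emph{negligible at} $u\neq0$ if there is an open cone $U\ni u$ such that, for every $c$, the integral $\int_Ue^{c\|X\|}d|m|$ is bounded by a continuous seminorm of $f$.
\item $m$ is \emph{rapid} if the last condition holds with $U=\fa$.
\end{itemize}
Since the unit sphere is compact, a tempered measure that is negligible at every $u\ne0$ is rapid.

\begin{lemma}
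Let $\nu$ be rapid, and let $E$ be a fixed measure with $\int e^{-b\|Y\|}d|E|<\infty$. Then $\nu*E$ is tempered. If $E$ vanishes on an open cone containing $u$, then $\nu*E$ is negligible at $u$.
\end{lemma}

\begin{proof}
The first claim follows from $\|X+Y\|\ge\|Y\|-\|X\|$. For the second, choose a smaller open cone $U\ni u$ and $\varepsilon>0$ such that $\dist(X',\operatorname{supp}E)\ge\varepsilon\|X'\|$ on $U$. Suppose $X+Y\in U$ and $Y\in\operatorname{supp}E$. Then $\|X+Y\|\le\|X\|/\varepsilon$ and $\|Y\|\le(1+1/\varepsilon)\|X\|$. So $e^{c\|X+Y\|}\le e^{c'\|X\|}e^{-b\|Y\|}$ for a suitable $c'$, and we integrate this inequality.
\end{proof}

Call a collection $(m_\sigma)_{\sigma\in\Sigma}$ of tempered measures an \emph{asymptotic system} if
\begin{itemize}
\item[(i)] $m_\sigma=0$ for $\sigma\notin\Sigma^+$;
\item[(ii)] $m_\sigma(B+Y)=e^{\mu_\sigma(Y)}m_\sigma(B)$ for $\sigma\in\Sigma^+$, $Y\in L_\sigma$ and bounded Borel sets $B$;
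\item[(iii)] $m_{\{0\}}-m_\sigma$ is negligible at every non-zero point of $\St(\sigma)$.
\end{itemize}
For $\tau\subset\sigma$ in $\Sigma^+$, let $E_{\sigma,\tau}$ be the restriction to $\sigma+L_\tau$ of the measure $e^{\mu_\sigma(X)}dX$ on $L_\sigma$.

\begin{proposition}
For every asymptotic system there are unique rapid measures $\nu_\sigma$ on $L_\sigma^\perp$, $\sigma\in\Sigma^+$, such that
\begin{equation}
m_\tau=\sum_{\sigma\in\Sigma^+,\ \sigma\supset\tau}\nu_\sigma*E_{\sigma,\tau}\qquad\text{for all }\tau\in\Sigma^+.\tag{3.1}
\end{equation}
They depend linearly on the system. If $m_{\sigma,\fo}=0$ for all $\sigma\supset\tau$, then $\nu_{\tau,\fo}=0$.
\end{proposition}

\begin{proof}
We use downward induction on $\dim\tau$. The measure
$$R=m_\tau-\sum_{\sigma\supsetneq\tau}\nu_\sigma*E_{\sigma,\tau}$$
is tempered and transforms under $L_\tau$ as in (ii). Hence $R=\nu_\tau*E_{\tau,\tau}$ for a unique tempered measure $\nu_\tau$ on $L_\tau^\perp$. It remains to show that $\nu_\tau$ is negligible at each non-zero $u\in L_\tau^\perp$.

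Choose $w$ in the relative interior of $\tau$ so large that $u'=u+w\in\St(\tau)$. Let $\sigma_0\in\Sigma$ be the cone with $u'$ in its relative interior. Then $\sigma_0\supsetneq\tau$. Formula (3.1) holds for $\sigma_0$ by induction, or by (i) with an empty sum. Therefore
$$R=(m_\tau-m_{\sigma_0})+\sum_{\sigma\supset\sigma_0}\nu_\sigma*(E_{\sigma,\sigma_0}-E_{\sigma,\tau})-\sum_{\sigma\supsetneq\tau,\ \sigma\not\supset\sigma_0}\nu_\sigma*E_{\sigma,\tau}.$$
The first term is negligible at $u'$ by (iii).

For the other terms, note that $\sigma+L_\tau$ is cut out in $L_\sigma$ by those inequalities of $\sigma$ that come from forms vanishing on $\tau$. So it coincides with $\sigma$ on $\St(\tau)$, and likewise $\sigma+L_{\sigma_0}$ coincides with $\sigma$ on $\St(\sigma_0)$. In the first sum, $E_{\sigma,\sigma_0}-E_{\sigma,\tau}$ thus vanishes on $\St(\sigma_0)$. In the second sum $u'\notin\sigma$, so $u'$ lies outside the closed cone $\sigma+L_\tau$. By Lemma 3.1, $R$ is negligible at $u'$, say on the cone $U$.

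There are an open cone $U'\subset L^\perp_\tau$ containing $u$, and $\varepsilon>0$, with the following property: $X+Y\in U$ whenever $X\in U'$, $\|X\|\ge1$, and $Y\in L_\tau$ is within $\varepsilon$ of $(\|X\|/\|u\|)w$. Integrating over these $Y$ gives, for $c\ge0$,
$$\int_{X\in U',\ \|X\|\ge1}e^{(c-b)\|X\|}d|\nu_\tau|\le b\int_Ue^{c\|X\|}d|R|,$$
with $b$ independent of $c$. So $\nu_\tau$ is negligible at $u$.
\end{proof}

We now return to theta series. For $\sigma\in\Sigma^+$, let $m_{\sigma,\fo}$ be the image under $h^{P_\sigma}$ of the measure $\theta_{\sigma,\fo}(g)\,dg$ on $P_\sigma(\Q)\backslash G(\A)^1$. Put $m_\sigma=0$ for the other $\sigma$.

\begin{lemma}
These measures form an asymptotic system.
\end{lemma}

\begin{proof}
They are tempered by (1.1) and the first part of Lemma 1.2. For $Y\in L_\sigma$, left translation by $e^Y$ shifts $h^{P_\sigma}$ by $Y$ and multiplies the measure of $N_\sigma(\A)M_\sigma(\Q)\backslash G(\A)^1$ by $e^{-2\rho(Y)}$. So (1.4) gives (ii).

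If $\sigma\notin\Sigma^+$, some simple root is negative on $\St(\sigma)$, and $m_{\{0\}}$ vanishes there. Let $\sigma\in\Sigma^+$ be non-zero. The roots in $\Delta\setminus\Delta^{P_\sigma}$ are positive on $\St(\sigma)$. Hence $\fa_P(G)$ meets $\St(\sigma)$ only if $P\subset P_\sigma$, and then it coincides there with $\fa_P(P_\sigma)$. So on $\St(\sigma)$ the densities of $m_{\{0\}}-m_\sigma$ are given by (1.1) with $\Theta=\theta_\fo-\theta_{\sigma,\fo}$, evaluated at points of $e^X\Omega_0$. On a small cone around a point of $\St(\sigma)$ we have $d_\sigma(X)\ge\varepsilon\|X\|$. The second part of Lemma 1.2 now gives (iii).
\end{proof}

\section{The Main Theorem}

Let $\nu_{\sigma,\fo}$ be the rapid measures attached by Proposition 3.2 to the system of Lemma 3.3. For $\tau\in\Sigma^+$, and for $\Lambda\in\fa^*_{\mathbb C}$ whose restriction to $L_\tau$ is $\mu_\tau$, put
\begin{equation}
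Z_{\tau,\fo}(\Lambda)=\sum_{\sigma\supset\tau}\cI(\sigma/\tau,\mu_\sigma-\Lambda)\int e^{-\Lambda(X)}d\nu_{\sigma,\fo}(X).\tag{4.1}
\end{equation}
The integrals are entire in $\Lambda$, so $Z_{\tau,\fo}$ is meromorphic. By (3.1) it is the integral of $e^{-\Lambda}dm_{\tau,\fo}$ over $\fa/L_\tau$, with each term defined by analytic continuation. Thus it is a regularized zeta integral for the action of $M_\tau$ on $V^0_\tau$. In particular, for $\operatorname{Re}s$ large,
\begin{equation}
Z_{\{0\},\fo}(s\rho)=\int_{G(\Q)\backslash G(\A)^1}\theta_\fo(g)e^{-s\rho(h(g))}dg.\tag{4.2}
\end{equation}

\begin{theorem}
Let $G$ be a connected reductive group over $\Q$, let $V$ be a rational representation of $G$, and let $f$ be a Schwartz--Bruhat function on $V(\A)$.

{\rm(a)} For every class $\fo$ and every $T\in T_2+\fa^+$,
$$J^T_\fo(f)=\sum_{\sigma\in\Sigma^+}\int S_\sigma(T-T_2-X)\,d\nu_{\sigma,\fo}(X).$$

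{\rm(b)} Let $C\subset\fa^+$ be a chamber. With the notation {\rm(2.1)} and $\eta=t\eta_0$, the function
\begin{equation}
P_{\fo,C}(T)=\lim_{t\to0}\sum_{(\tau,I)\in\cV(C)}c_{\tau,I}(\eta)\,e^{\lambda(T-T_2)}\,Z_{\tau,\fo}(\lambda-\eta)\tag{4.3}
\end{equation}
is t-finite, and so is $\sum_\fo P_{\fo,C}$. For every $c>0$ there is a continuous seminorm $\|\cdot\|_c$ such that, for all $T\in C\cap(T_2+\fa^+)$,
$$\sum_\fo|J^T_\fo(f)-P_{\fo,C}(T)|\le\|f\|_c(1+\|T\|)^re^{\kappa(T)-c\dist(T,\cW)}.$$

{\rm(c)} Let $D\subset\ap$ be a non-zero cell of any dimension. There are functions $P_{\fo,D}$ on $\fa$ whose restrictions $Y\mapsto P_{\fo,D}(T+Y)$ to $L_D$ lie in a fixed finite-dimensional space of t-finite functions. For every $c>0$ there is a continuous seminorm $\|\cdot\|_c$ such that, for all $T\in\St(D)\cap(T_2+\fa^+)$,
$$\sum_\fo|J^T_\fo(f)-P_{\fo,D}(T)|\le\|f\|_c(1+\|T\|)^re^{\kappa(T)-c\dist(T,\,\fa\setminus\St(D))}.$$
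\end{theorem}

\begin{proof}
By Lemma 1.1(a), $J^T_\fo(f)$ is the mass that $m_{\{0\},\fo}$ gives to $\{X\le T-T_2\}$. The mass that $E_{\sigma,\{0\}}$ gives to $\{X\le Y\}$ is $S_\sigma(Y)$. So (a) follows from (3.1) with $\tau=\{0\}$. The integrals converge because $\nu_\sigma$ is rapid.

Let $(U,S'_\sigma)$ be as in Lemma 2.3, and put
$$P'_\fo(T)=\sum_\sigma\int S'_\sigma(T-T_2-X)\,d\nu_{\sigma,\fo}(X).$$
Let $T\in U$ and $d=\dist(T,\fa\setminus U)$. The function $(S_\sigma-S'_\sigma)(T-T_2-X)$ vanishes unless $\|X+T_2\|\ge d$. By Lemma 2.3,
$$\sum_\fo|J_\fo^T(f)-P'_\fo(T)|\le b(1+\|T\|)^re^{\kappa(T)-cd}\sum_\sigma\int e^{(b+c)\|X+T_2\|}d|\nu_\sigma|(X).$$
The last sum is bounded by a continuous seminorm. This proves both estimates, with $P'_\fo$ as the approximating function.

The translates of all the $S_{\sigma,C'}$ span a finite-dimensional space $\mathcal E$ of t-finite functions. For $U=C$, the functions $P'_\fo$ and their sum lie in $\mathcal E$. For $U=\St(D)$, the function $S_{\sigma,D}$ agrees on each coset of $L_D$ with an element of $\mathcal E$, and hence so does $P'_\fo$. This completes (c).

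It remains to identify $P'_\fo$ with (4.3) when $U=C$. Evaluate the right side of (2.2) at $Y=T-T_2-X$ and multiply it by $e^{\eta(X)}$. The result is holomorphic at $t=0$, with value $S_{\sigma,C}(T-T_2-X)$. Integrate it against $\nu_{\sigma,\fo}$. By Cauchy's formula on a small circle, this commutes with evaluation at $t=0$. Now sum over $\sigma$. The terms belonging to $(\tau,I)$ add up to
$$c_{\tau,I}(\eta)e^{\lambda(T-T_2)}\sum_{\sigma\supset\tau}\cI(\sigma/\tau,\mu_\sigma+\eta-\lambda)\int e^{(\eta-\lambda)(X)}d\nu_{\sigma,\fo}(X),$$
which is the corresponding term of (4.3).
\end{proof}

\begin{remark}
(1) Every non-zero $u\in\ap$ lies in a cell. So by (c), for every $T\in T_2+\fa^+$, the function $s\mapsto J_\fo^{T+su}(f)$ is t-finite up to $O(e^{-cs})$, for all $c$. This includes rays parallel to $\cW$ or to the boundary of $\fa^+$.

(2) Part (b) contains Theorem 4.1 of [11]. Levy's cones avoid the zeros of a continuous homogeneous function $d$, and his estimate is for $d(T)>\varepsilon\|T\|$. It suffices to check that $d$ vanishes on $\cW\cap\ap$.

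Let $Y\in\ap$, with $Y\in X+\cone(I^\vee)$, $X\in\tau$ and $L_\tau+\fa^I\ne\fa$. Define $Q\ne G$ by $\Delta^Q=I$, and let $\mathcal S$ consist of the elements of $\Psi$ that vanish on $\tau$. The span of $\mathcal S$ meets $\fa_Q^*$ non-trivially. The point $X$ lies in $\ker\mathcal S$ and in the convex hull of the $Y_R$, $R\subset Q$. By the definition in [11, \S3], $d(Y)=0$. As the approximating t-finite function is unique, Levy's functions are given by (4.3).
\end{remark}

The dual $\hat V$ has the same fan as $V$. It also has the same function $\mu$, because the weights of $V$ sum to zero. Write $\hat\nu$ for the measures attached to $\hat V$ and the Fourier transform $\hat f$. Levy's Poisson formulas for the various cones all follow from the next statement.

\begin{theorem}
For every $\sigma\in\Sigma^+$ we have $\sum_\fo\nu_{\sigma,\fo}=\sum_{\hat\fo}\hat\nu_{\sigma,\hat\fo}$.
\end{theorem}

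\begin{proof}
The annihilator of $V^0_\sigma(\Q)+V^+_\sigma(\A)$ is $\hat V^0_\sigma(\Q)+\hat V^+_\sigma(\A)$. By Poisson summation, $\sum_\fo\theta_{\sigma,\fo}$ is therefore the same for $(V,f)$ and $(\hat V,\hat f)$. Apply the uniqueness in Proposition 3.2.
\end{proof}

\section{The constant term}

Let $p_{\fo,C}$ be the polynomial part of $P_{\fo,C}$, that is, the part with exponent zero. Levy's constant term is $J_{\fo,C}(f)=p_{\fo,C}(T_0)$, where $T_0$ is the point of [2, Lemma 1.1].

Say that $\fo$ \emph{meets} $\sigma\in\Sigma^+$ if $\fo\cap V^0_\sigma(\Q)\ne\emptyset$. It then meets all faces of $\sigma$. If $\fo$ does not meet $\sigma$, then $\nu_{\sigma,\fo}=0$ and $Z_{\sigma,\fo}=0$. Say that $\sigma$ is \emph{critical for} $\fo$ if $\fo$ meets $\sigma$ and $\mu$ vanishes on $\sigma$. Two facts follow from Section 4.
\begin{itemize}
\item[(A)] The exponent $\lambda_{\tau,I}(0)=\mu_\tau\circ v$ is zero exactly when $\mu$ vanishes on $\tau$. So $p_{\fo,C}$ is the constant Laurent coefficient, at $t=0$, of the part of the sum in (4.3) in which $\tau$ is critical for $\fo$.
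\item[(B)] Suppose $\tau$ is critical for $\fo$, but no cone $\tau'\supset\tau$ of dimension $\dim\tau+1$ is. Then all terms of (4.1) are holomorphic at $\Lambda=0$, since the edges of $\sigma/\tau$ are the $\tau'/\tau$ with $\tau'\subset\sigma$.
\end{itemize}

We denote a ray of $\Sigma^+$ by its unit vector $u$. On a chamber $C\subset\fa^+$, the function
$$\ell_u(Y)=\min\{\varpi_\beta(Y)/\varpi_\beta(u):\beta\in\Delta,\ \varpi_\beta(u)>0\}$$
is given by a single linear form $\ell_{u,C}=\varpi_\beta/\varpi_\beta(u)$. Indeed, $(u,\Delta\setminus\{\beta\})$ lies in $\cV(C)$ exactly when $\beta$ attains the minimum on $C$.

\begin{theorem}
Let $\fo$ be a class, and let $C,C'\subset\fa^+$ be chambers.

{\rm(a)} If no ray is critical for $\fo$, then $p_{\fo,C}$ is the constant $Z_{\{0\},\fo}(0)$. The distribution $J_{\fo,C}$ is then independent of $C$ and invariant under $G(\A)^1$.

{\rm(b)} If every ray that is critical for $\fo$ is an edge of $\ap$, then $p_{\fo,C}=p_{\fo,C'}$.

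{\rm(c)} Suppose that no two-dimensional cone is critical for $\fo$. Put $\xi_u=\ell_{u,C}-\ell_{u,C'}$. Then
$$p_{\fo,C}(T)-p_{\fo,C'}(T)=\sum_{u\text{ critical for }\fo}\Big(\xi_u(T-T_2)Z_{u,\fo}(0)+\frac{d}{ds}Z_{u,\fo}(s\xi_u)\Big|_{s=0}\Big).$$

{\rm(d)} Suppose that $\fo$ meets no two-dimensional cone. Then the hypothesis of {\rm(a)} is necessary for $p_{\fo,C}$ to be constant for all $f$. The hypothesis of {\rm(b)} is necessary for $p_{\fo,C}$ to be independent of $C$ for all $f$.
\end{theorem}

\begin{proof}
(a) Only the type $(\{0\},\Delta)$ occurs in (A). Its term is $Z_{\{0\},\fo}(-\eta)$, and (B) gives the first assertion.

For invariance, fix $f$ and $y\in G(\A)^1$, and let $f^y(v)=f(y^{-1}v)$. Put
$$w^Q(g)=\rho\big(h^Q(g)-h^Q(gy^{-1})\big).$$
This function is left invariant under $N_Q(\A)M_Q(\Q)\exp(\fa_Q)$. By (1.2) and Lemma 1.1(b), it takes its values in a fixed interval $[-R,R]$. By Lemma 1.1(b) and (c), $w^Q(e^X\omega)=w^G(e^X\omega)$ whenever $\omega\in\Omega_0$, $X\in\ap$, and $\alpha(X)$ is large for all $\alpha\notin\Delta^Q$.

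For a continuous function $\phi$ on $[-R,R]$, let $m^\phi_{\sigma,\fo}$ be the image of $\theta_{\sigma,\fo}(g)\phi(w^{P_\sigma}(g))\,dg$ under $h^{P_\sigma}$. The proof of Lemma 3.3 applies to these measures. Indeed, on a small cone around a point of $\St(\sigma)$, the factors $\phi(w^{P_\sigma})$ and $\phi(w^G)$ agree in (1.1) for $X$ outside a bounded set. We obtain an asymptotic system, and rapid measures $\nu^\phi_{\sigma,\fo}$ that depend linearly and continuously on $\phi$.

Take $\phi_s(x)=e^{sx}$, which is an entire function of $s$ with values in $C([-R,R])$. Apply (4.2) to $f^y$ and substitute $gy^{-1}$ for $g$. For $\operatorname{Re}s$ large this gives
\begin{align*}
Z_{\{0\},\fo}(s\rho;f^y)&=\int\theta_\fo(g)\,e^{sw^G(g)}e^{-s\rho(h(g))}dg\\
&=\sum_{\sigma\text{ met by }\fo}\cI(\sigma,\mu_\sigma-s\rho)\int e^{-s\rho(X)}d\nu^{\phi_s}_{\sigma,\fo}(X).
\end{align*}
Both ends are meromorphic in $s$, and every term on the right is holomorphic at $s=0$. Since $\phi_0=1$, the value there is $Z_{\{0\},\fo}(0;f)$.

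(b) A cone $\tau$ that is critical for $\fo$ is now generated by edges of $\ap$, so $\tau=\ap\cap\fa_P$ for some $P$. Let $Y\in\fa^+$ lie in $\tau+\cone(I^\vee)$. A root $\beta\in\Delta^P\setminus I$ would satisfy $\beta(Y)\le0$. So $\Delta^P\subset I$, and for a vertex type equality holds. Conversely $\fa^+\subset\tau+\cone((\Delta^P)^\vee)$. The types that occur in (A) are thus the same for all chambers in $\fa^+$.

(c) Besides $(\{0\},\Delta)$, which is common to $C$ and $C'$, there is one type in (A) for each critical $u$. Put $\ell=\ell_{u,C}$. For this type $v(Y)=\ell(Y)u$, $\lambda=\eta(u)\ell$ and $c_{\tau,I}(\eta)=1/\eta(u)$. Its term is
\begin{equation}
\eta(u)^{-1}e^{\eta(u)\ell(T-T_2)}Z_{u,\fo}(\eta(u)\ell-\eta).\tag{5.1}
\end{equation}
By (B), $Z_{u,\fo}$ is holomorphic at $0$. Subtract the term for $C'$ and let $t\to0$.

(d) Here $m_{u,\fo}=\nu_{u,\fo}*E_{u,u}$. So for critical $u$, the number $Z_{u,\fo}(0)$ is the total mass of $\nu_{u,\fo}$. It is non-negative if $f\ge0$, and positive if moreover $f$ is positive at a point of $\fo\cap V^0_u(\Q)$. By (5.1), the linear part of $p_{\fo,C}$ agrees on $C$ with $\sum_uZ_{u,\fo}(0)\ell_u$, the sum being over the critical rays. Each $\ell_u$ is positive on $\fa^+$, which proves the first assertion.

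Each $\ell_u$ is also concave. So it remains to see that $\ell_u$ is not linear on $\fa^+$ when two simple roots are positive on $u$. Let $\beta(u)>0$, and take $w\in\fa^{\Delta\setminus\{\beta\}}$ with $\alpha(w)=1$ for all $\alpha\ne\beta$. For small $\varepsilon>0$ the point $u+\varepsilon w$ lies in $\fa^+$, and there $\beta$ alone attains the minimum defining $\ell_u$. Two choices of $\beta$ thus give two different linear pieces.
\end{proof}

\section{Two examples}

We first answer Levy's question. Let $G=\mathrm{SL}_2\times\mathrm{SL}_2$ act on $V=M_2\oplus\Q^2\oplus\Q^2$ by
$$(g_1,g_2)(B,v_1,v_2)=(g_1B\,{}^tg_2,\ g_1v_1,\ g_2v_2).$$
Take the upper triangular $P_0$ and the standard $K$, so that $T_0=0$. Write $X=(x_1,x_2)$, where $e^X$ has components $\operatorname{diag}(e^{x_i},e^{-x_i})$. Put $y=x_1-x_2$.

The weights are $\pm x_1\pm x_2$, $\pm x_1$ and $\pm x_2$, so $\mu=|y|$. The only non-zero cone on which $\mu$ vanishes is the ray through $u=(1,1)$. The chambers in $\fa^+$ are $C_\pm=\{X\in\fa^+:\pm y>0\}$.

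Scale the inner product so that $\|u\|=1$, and take $T_2\in\R u$. Normalize the Haar measure so that, for $P=Q=P_0$ and $\Theta$ left $N_0(\A)$- and right $K$-invariant, (1.1) gives the measure $e^{-2\rho(X')}\Theta(e^{X'})\,dx_1dx_2$. Omitting the index $\fo$ means summing over all classes.

\begin{theorem}
Let $f$ be the product of the characteristic function of $V(\hat{\mathbb Z})$ and
$$f_\infty(B,v_1,v_2)=|{}^tBv_1|^2\exp\big(-\pi(|B|^2+|v_1|^2+|v_2|^2)\big).$$
Then, for $T=(t_1,t_2)$,
$$p_{C_+}(T)-p_{C_-}(T)=-\frac{\zeta_{\Q(i)}(1/2)}{4\pi^2}\,\big(3(t_1-t_2)+1\big).$$
In particular $J_{C_+}(f)\ne J_{C_-}(f)$.
\end{theorem}

\begin{proof}
The function $f$ is $K$-invariant. The space $V^0_u$ has coordinates $q=B_{12}$ and $q'=B_{21}$, of weights $y$ and $-y$. The space $V^+_u$ has as coordinates $B_{11}$ and the first entries of $v_1$ and $v_2$; their weights add up to $2\rho$. Integrating $f_\infty$ over $V^+_u(\R)$ gives
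$$f_u(q,q')=\frac1{2\pi}\Big(\frac1{2\pi}+q^2\Big)e^{-\pi(q^2+q'^2)}.$$
Hence $m_u=\varphi(y)\,dx_1dx_2$, where $\varphi(y)=\sum_{q,q'\in\mathbb Z}f_u(e^{-y}q,e^yq')$.

Let $\vartheta(y)=\sum_{n\in\mathbb Z}\exp(-\pi n^2e^{2y})$, so that $\vartheta(-y)=e^y\vartheta(y)$. Let $\varphi_0(y)=\vartheta(-y)\vartheta(y)=e^y\vartheta(y)^2$. Then
$$\varphi=\frac1{4\pi^2}\big(\varphi_0+(e^y\vartheta)'\vartheta\big)=\frac1{8\pi^2}(3\varphi_0+\varphi_0').$$

By (3.1) and (4.1), $Z_u(sy)$ is the integral $\int\varphi(y)e^{-sy}dy$, continued analytically on each half-line separately. The same transform of $\varphi_0$ is, by the theta integral for $\Q(i)$,
$$\Phi_0(s)=2\pi^{-z}\Gamma(z)\zeta_{\Q(i)}(z),\qquad z=(1-s)/2 .$$
This function is even, and $\Phi_0(0)=2\zeta_{\Q(i)}(1/2)$. Integration by parts gives
$$Z_u(sy)=\frac{(3+s)\Phi_0(s)}{8\pi^2}.$$
We have $\ell_{u,C_+}=x_2$ and $\ell_{u,C_-}=x_1$, so $\xi_u=-y$. The formula now follows from Theorem 5.1(c), summed over the classes. Finally, $\zeta_{\Q(i)}(1/2)$ is the product of $\zeta(1/2)<0$ and $1-3^{-1/2}+5^{-1/2}-\cdots>0$.
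\end{proof}

\begin{remark}
No other choice of base point removes the discrepancy. If $f_\infty$ is the Gaussian alone, then $\varphi=\varphi_0$, and the difference is $-2\zeta_{\Q(i)}(1/2)(t_1-t_2)$. The two differences have no common zero.
\end{remark}

For the second example, let $G=\mathrm{SL}_2$ act on $V=\operatorname{Sym}^5\Q^2$, and let $\gamma=e_1^3e_2^2$. The stabilizer of $\gamma$ preserves both coordinate lines, and is therefore trivial. So $G(\Q)\gamma$ is the set of rational points of a geometric orbit. The truncated integral over this orbit is
$$J_\gamma^T(f)=\int_{G(\A)}F^G(g,T)f(g^{-1}\gamma)\,dg.$$
We identify $\fa$ with $\R$ so that $H(g)=\log|a|$ for $g=n(x)\operatorname{diag}(a,a^{-1})k$, where $n(x)e_2=e_2+xe_1$.

\begin{theorem}
There is a Schwartz--Bruhat function $f$ with the following property. For no t-finite function $P$, even with complex exponents, and no $c<1/4$ is $J^T_\gamma(f)-P(T)=O(e^{cT})$ as $T\to\infty$.
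\end{theorem}

\begin{proof}
Let $f$ be the product of the characteristic function of $V(\hat{\mathbb Z})$ and a smooth $f_\infty\ge0$ with $f_\infty(\gamma)>0$. Take the support of $f_\infty$ so small that $g\mapsto f_\infty(g^{-1}\gamma)$ has compact support on $G(\R)$. This is possible because the orbit is locally closed.

Up to the action of $k$, the non-zero coordinates of $g^{-1}\gamma$ are $a^{-1}$, $-2xa^{-3}$ and $x^2a^{-5}$. They lie in $\mathbb Z_p$ exactly when $|a|_p=p^n$ with $n\ge0$ and $|x|_p\le p^{\lfloor5n/2\rfloor}$. The Haar measure is $|a|^{-2}dx\,d^\times a\,dk$. So the local factor at $p$ of $Z(s)=\int f(g^{-1}\gamma)e^{-sH(g)}dg$ is
$$\sum_{n\ge0}p^{-ns+\lfloor n/2\rfloor}=\frac{1+p^{-s}}{1-p^{1-2s}}.$$
For $\operatorname{Re}s>1$ this gives
$$Z(s)=Z_\infty(s)\,\frac{\zeta(s)\zeta(2s-1)}{\zeta(2s)},$$
where $Z_\infty$ is a non-zero entire function of exponential type.

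The function $H$ is bounded below on the support of $f(g^{-1}\gamma)$. For large $T$, we have $F^G(g,T)=1$ exactly when $H(\delta g)\le T$ for all $\delta\in G(\Q)$. Also $H(\delta g)\le-H(g)$ for $\delta\notin P_0(\Q)$. Hence for $T$ beyond some $T_3$,
$$J^T_\gamma(f)=\int_{H(g)\le T}f(g^{-1}\gamma)\,dg.$$
It follows that $\int_{T_3}^\infty J^T_\gamma(f)e^{-sT}dT$ differs from $Z(s)/s$ by an entire function. An approximation as in the statement would leave $Z$ with only finitely many poles in $\operatorname{Re}s>c$.

Let $\frac12+it$ be a zero of $\zeta$, and put $s=\frac14+\frac{it}2$. Since $\zeta(-\frac12+it)\ne0$, the point $s$ is a pole of $Z$ unless $Z_\infty(s)\zeta(s)=0$. By Selberg's theorem there are $\gg R\log R$ distinct such $t$ in $[0,R]$ [15, Chapter X]. The function $Z_\infty$ vanishes at $O(R)$ of the corresponding points, by Jensen's formula. The same holds for $\zeta$, by the Bohr--Landau theorem [15, Chapter IX] and the functional equation. So $Z$ has infinitely many poles on the line $\operatorname{Re}s=1/4$.
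\end{proof}

\section{Bibliography}

\begin{enumerate}
\renewcommand{\labelenumi}{[\theenumi]}
\item J. Arthur, \emph{A trace formula for reductive groups I: terms associated to classes in $G(\Q)$}, Duke Math. J. 45 (1978), 911--952.
\item J. Arthur, \emph{The trace formula in invariant form}, Ann. of Math. 114 (1981), 1--74.
\item J. Arthur, \emph{A measure on the unipotent variety}, Canad. J. Math. 37 (1985), 1237--1274.
\item A. Barvinok, \emph{Integer points in polyhedra}, European Mathematical Society, 2008.
\item M. Bate, S. Herpel, B. Martin and G. R\"ohrle, \emph{Cocharacter-closure and the rational Hilbert--Mumford theorem}, Math. Z. 287 (2017), 39--72.
\item M. Brion, \emph{Points entiers dans les poly\`edres convexes}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988), 653--663.
\item P.-H. Chaudouard, \emph{La formule des traces pour les alg\`ebres de Lie}, Math. Ann. 322 (2002), 347--382.
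\item A. J. Hoffman, \emph{On approximate solutions of systems of linear inequalities}, J. Research Nat. Bur. Standards 49 (1952), 263--265.
\item H. Jacquet, E. Lapid and J. Rogawski, \emph{Periods of automorphic forms}, J. Amer. Math. Soc. 12 (1999), 173--240.
\item J. Levy, \emph{A truncated Poisson formula for groups of rank at most two}, Amer. J. Math. 117 (1995), 1371--1408.
\item J. Levy, \emph{A truncated integral of the Poisson summation formula}, Canad. J. Math. 53 (2001), 122--160; arXiv:math/9601217.
\item J. Levy, \emph{Rationality and the Jordan--Gatti--Viniberghi decomposition}, arXiv:1201.3971.
\item C. M{\oe}glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge University Press, 1995.
\item Y. Sakellaridis, \emph{The Schwartz space of a smooth semi-algebraic stack}, Selecta Math. 22 (2016), 2401--2490; arXiv:1505.02169.
\item E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford University Press, 1986.
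\item A. Weil, \emph{Sur la formule de Siegel dans la th\'eorie des groupes classiques}, Acta Math. 113 (1965), 1--87.
\item M. Zydor, \emph{Periods of automorphic forms over reductive subgroups}, arXiv:1903.01697.
\end{enumerate}

\end{document}
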